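# Stable branch transitions in Lovelock gravity begin in eleven dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitions between the branches of a higher curvature gravity theory are mediated by thermalons, static vacuum bubbles that enclose a black hole. We analyze their linear fluctuations for all multipoles and any Lovelock theory. Up to quartic order, and hence in $d\le10$, every spherical or planar thermalon with a healthy bulk has a ghost on the bubble. In every $d\ge 11$ we construct quintic theories whose generalized Hawking-Page transition leads to a ghost-free, linearly stable thermalon. We also construct ghost-free thermalons whose only instability is the radial one that changes the asymptotics.

## 1 Introduction

Lovelock gravity [1] is the natural setting in which to study higher curvature terms at finite coupling, since its field equations remain of second order. In $d=n+2\geq5$ dimensions it contains powers of the curvature up to $K\le (d-1)/2$. Its static solutions are [2, 3]

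$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_\sigma^2,\qquad f=\sigma-r^2g,\qquad \Upsilon(g)\equiv\sum_{k=0}^Kc_kg^k=\frac{M}{r^{n+1}}, \tag{1}
$$

with $c_0=1/L^2$ and $c_1=1$. Here $d\Sigma_\sigma^2$ has constant curvature $\sigma\ge0$, and $M$ is the mass up to a positive factor. Each root of $\Upsilon$ is a vacuum with its own branch of solutions.

Two branches can be glued across a bubble that carries no matter [4, 5]. A *thermalon* is a static solution of this kind. It consists of a non-extremal black hole $f_-$ for $r_h\le r\le a$ and an asymptotically AdS solution $f_+$, with vacuum $\Lambda_+$, for $r\ge a$. Above a critical temperature it can have lower free energy than the thermal vacuum. This generalized Hawking-Page transition was found in Lanczos-Gauss-Bonnet (LGB) gravity [6, 7], where the outer vacuum has the Boulware-Deser ghost. It was then extended to general Lovelock theories [3], with cubic examples in which neither vacuum has that ghost and with radially stable bubbles, and to de Sitter interiors [8, 9].

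As far as we know, these works and the recent ones on Lovelock shells [10, 11] only consider motions that preserve the symmetry of the bubble. This is not enough to identify either a phase or a decay channel. Thin shells in general relativity have non-radial instabilities [12], and the bending modes of branes can be ghosts [13].

Fluctuations away from the bubble are controlled by $Z(r)=r^{n-1}\Upsilon'(g(r))$ [14]. We call the bulk *healthy* if $Z>0$ and $Z'>0$ in both regions and $\Upsilon'(\Lambda_+)>0$. Otherwise the bulk gravitons already have a kinetic term that vanishes or has the wrong sign. Our purpose is to include the bubble, and we obtain three results.

**(I)** *If $K\le4$, every thermalon with a healthy bulk has a ghost on the bubble. Its radial inertia is negative, and the energy of its scalar fluctuations is unbounded below for all large multipoles $\ell$ (for all $\ell\ge2$ if $M_+\ge0$). Unless the quantity $\Xi$ in (23) vanishes, every sufficiently high multipole contains an exponentially growing mode.*

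**(II)** *For every $d\ge11$ and $5\le K\le(d-1)/2$ there is an open set of couplings with a family of ghost-free, linearly stable thermalons, one for each $r_h\ge L$ (at $\sigma=1$). This family is preferred to the thermal vacuum precisely above a critical temperature.*

**(III)** *For the same $d$ and $K$ there is an open set of couplings with a ghost-free thermalon whose only unstable mode is radial. When pushed outwards, its bubble reaches the boundary in finite time.*

Linear stability means here that the conserved kinetic and potential energies are positive for all $\ell\ge2$, and that the modes with $\ell\le1$ oscillate or are stationary. Thus ghost-free thermalons exist if and only if $d\ge11$.

## 2 The bubble as a higher order particle

A spherical bubble $r=a(\tau)$ resembles a particle whose Lagrangian contains higher powers of the velocity [7, 15]. Let dots denote proper time derivatives, and write $[Q]=Q_+-Q_-$ for a jump. The equation of motion is [3]

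$$
\Pi(a,H)\equiv\int_{x_-}^{x_+}p(x)\,dx=0,\qquad p(x)=\Upsilon'(H-x^2), \tag{2}
$$

where $H=(\sigma+\dot a^2)/a^2$ and $x_\pm=\sqrt{H-g_\pm(a)}$, with $x_+\neq x_-$. At rest, $x=\sqrt f/a$. We shall use

$$
m=\frac{n+1}{2}M,\qquad w=\frac{rf'}{2f},\qquad z=\frac{Z}{\sqrt f},\qquad \theta=\frac{rZ'}{\sqrt f}.
$$

The derivative of (1) gives $f(w-1)=m/Z-\sigma$. A bubble at rest has two further coefficients,

$$
b=-2a^{n-2}\int_{x_-}^{x_+}\Upsilon''(H-x^2)\,dx,\qquad
j=2a^{n-2}\partial_H\Pi=[z]-b=-a^{n-2}\int_{x_-}^{x_+}\frac{p}{x^2}\,dx. \tag{3}
$$

The last form follows by integrating by parts. Primes on $b$, $j$ and $U(a)\equiv\Pi(a,\sigma/a^2)$ denote derivatives with respect to $a$ at fixed $M_\pm$. Differentiating (2),

$$
a^{n+1}U'=\left[\frac{m}{\sqrt f}\right]-\sigma j,\qquad \frac{\partial U}{\partial M_\pm}=\mp\frac1{2a^n\sqrt{f_\pm}}. \tag{4}
$$

A thermalon has $U=U'=0$. Near it, (2) becomes $\frac12j\dot a^2+a^nU=0$, so the radial frequency is

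$$
\omega^2=a^nU''/j. \tag{5}
$$

Setting the bubble in motion at fixed $M_-$ changes the total mass by $\sqrt{f_+}\,j\dot a^2$. Hence $j$ is the inertia of the particle. Its sign is severely constrained.

*If the bulk is healthy and $j\ge0$, then $\Upsilon'$ changes sign at least four times between $g_+(a)$ and $g_-(a)$.*

To prove this, note that $g_-$ runs from $\sigma/r_h^2\ge H$ at the horizon to $g_-(a)<H$, with $\Upsilon'>0$ all the way. Therefore $M_->0$, and $p>0$ for $0\le x\le x_-$. Equation (2) then forces $x_+>x_-$. If $j\ge0$, (4) gives $M_+/x_+\ge M_-/x_-$, so $M_+>M_-$ and

$$
\int_{x_-}^{x_+}x\,p\,dx=-\frac{[M]}{2a^{n+1}}<0. \tag{6}
$$

The function $p$ is positive at both ends and has zero integral, so it changes sign a positive even number of times. Suppose it does so only twice. Let $A-Bx$, with $B>0$, be the straight line that meets $x^{-2}$ at those two points. By convexity, $x^{-2}-A+Bx$ has the sign of $p$. Using (2) and (6),

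$$
\int\frac p{x^2}\,dx=\int p\,(x^{-2}-A+Bx)\,dx-B\int x\,p\,dx>0 .
$$

This means $j<0$, a contradiction.

Since $\Upsilon'$ has degree $K-1$, a healthy bulk implies $j<0$ whenever $K\le4$.

## 3 Non-spherical fluctuations

**Junction conditions.** The induced metric and its conjugate momentum must be continuous [3, 16]. It is convenient to use the commutative algebra of double forms [17], in which upper and lower indices are antisymmetrized separately. Let $\mathbf g$ be the Kronecker delta on the bubble, $\mathbf K$ its extrinsic curvature and $\mathbf R$ its intrinsic curvature, normalized so that a unit sphere has $\mathbf R=\mathbf g^2$. The momentum is dual to

$$
\pi=\sum_kk\,c_k\int_0^1d\xi\;\mathbf K\,(\mathbf R-\xi^2\mathbf K^2)^{k-1}\,\mathbf g^{\,n+1-2k}.
$$

Split $\mathbf g=\mathbf s+\mathbf u$ into spatial and temporal parts, so that $\mathbf u^2=0$. A static bubble has $\mathbf K=\sqrt f\,\mathbf s/a+(\sqrt f)'\mathbf u$ and $\mathbf R=\sigma(\mathbf s/a)^2$. Any homogeneous polynomial of form degree $q$ in $\mathbf g,\mathbf K,\mathbf R$ therefore equals

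$$
Q(a)(\mathbf s/a)^q+Q'(a)\,\mathbf u\,(\mathbf s/a)^{q-1}
$$

for some function $Q$. For $\partial\pi/\partial\mathbf K$ this function is $Z$, and for $[\partial\pi/\partial\mathbf R]$ it is $-b/2$. The linearization of $[\pi]=0$ is thus

$$
\left[(Z\mathbf s+aZ'\mathbf u)\,\mathbf s^{n-2}\,\delta\mathbf K\right]=\frac a2\,(b\,\mathbf s+ab'\mathbf u)\,\mathbf s^{n-3}\,\delta\mathbf R .
$$

The spatial part of $\delta\mathbf R$ is $2\mathbf s\,\delta\mathbf P$, where $\mathbf P$ is the Schouten tensor of the spatial sections, plus a Weyl term annihilated by $\mathbf s^{n-3}$. The energy and traceless stress components read

$$
[Z\,\delta K^i{}_i]=ab\,\delta P^i{}_i,\qquad
[Z'\delta K^i{}_j]-b\,\delta R^{\tau i}{}_{\tau j}-ab'\,\delta P^i{}_j\ \propto\ \delta^i_j. \tag{7}
$$

Energies will be measured with respect to $\tau=\sqrt{f_\pm(a)}\,t_\pm$. Accordingly we write

$$
\langle Q\rangle=\frac1{\sqrt{f_-(a)}}\int_{r_h}^aQ\,dr+\frac1{\sqrt{f_+(a)}}\int_a^\infty Q\,dr .
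$$

We consider fluctuations of finite energy, which leave the boundary metric fixed. The bulk equations below are those of Takahashi and Soda [14], in different variables.

**Tensors.** Take $\delta g_{ij}=2r^2h\,Y_{ij}$ with $\nabla^2Y_{ij}=-\gamma_TY_{ij}$, and set $\lambda_T=(\gamma_T+2\sigma)/(n-2)$. Equation (4.5) of [14] is

$$
r^2Z'\,\partial_t^2h/f=(r^2Z'fh')'-\lambda_T\,rZ''h .
$$

At the bubble $h$ is continuous. The amplitudes of $\delta K^i{}_j$, $\delta R^{\tau i}{}_{\tau j}$ and $\delta P^i{}_j$ are $\sqrt f h'$, $\ddot h$ and $\lambda_Th/a^2$, so (7) gives $[Z'\sqrt f\,h']=b\ddot h+\lambda_Tb'h/a$. The conserved energy is

$$
\mathcal E_T=\big\langle r^2Z'\big((\partial_th)^2/f+fh'^2\big)+\lambda_TrZ''h^2\big\rangle+a^2b\,\dot h^2+\lambda_Tab'h^2. \tag{8}
$$

Thus $b$ acts as an induced Einstein term, as is familiar from LGB braneworlds [18].

**Vectors.** Take $\delta g_{ti}=r^2A_tY_i$ and $\delta g_{ri}=r^2A_rY_i$, with $\nabla^2Y_i=-\gamma_VY_i$. Set $\lambda_V=\gamma_V/(n-1)-\sigma$ and $G=A_t'-\partial_tA_r$. Equations (5.5) of [14] are

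$$
f(r^3ZG)'=\lambda_Vr^2Z'A_t,\qquad rZ\,\partial_tG=\lambda_VZ'fA_r,\qquad r^2Z'\partial_tA_t=f(r^2Z'fA_r)' .
$$

At the bubble $A_\tau=A_t/\sqrt f$ is continuous, and (7) gives $[Z'\sqrt fA_r]=b\dot A_\tau$. The conserved energy is

$$
\mathcal E_V=\big\langle r^3ZG^2+\lambda_Vr^2Z'(A_t^2/f+fA_r^2)\big\rangle+\lambda_Va^2bA_\tau^2. \tag{9}
$$

For $\ell=1$ we have $\lambda_V=0$ and $r^3ZG$ is constant, which describes stationary slow rotation.

**Scalars.** Let $\nabla^2Y=-n\lambda Y$ and $\nu=\lambda-\sigma$. On a sphere $n\lambda=\sigma\ell(\ell+n-1)$, so $\lambda/2<\nu\le\lambda$ for $\ell\ge2$. On a plane, "$\ell\geq 2$" will stand for any $\lambda>0$. In Zerilli gauge,

$$
ds^2=-f(1+2\Phi Y)dt^2+2H_1Y\,dt\,dr+(1+2\Psi Y)\frac{dr^2}f+r^2(1+2\kappa Y)\,d\Sigma_\sigma^2 .
$$

Define

$$
D=\nu Z+m=Z\big(\lambda+f(w-1)\big),\qquad q=r\kappa'-\Psi,\qquad \lambda\mu=D\kappa-Zfq,
$$

and assume $D>0$. Equations (6.3)–(6.5) and (6.14) of [14] become

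$$
Z'(\Phi+\Psi)+rZ''\kappa=0, \tag{10}
$$

$$
ZfH_1=2r\,\partial_t(Z\kappa-\mu),\qquad r\mu'=Zq, \tag{11}
$$

$$
r^2\partial_t^2\mu/f+\nu rZ'\kappa+D\Phi-w(D\kappa-\lambda\mu)=0. \tag{12}
$$

The other components follow from the Bianchi identity. Equations (10) and (11) express every field through $\mu$, and in particular $D\kappa=rf\mu'+\lambda\mu$. Then (12) is the master equation

$$
\rho r^2\,\partial_t^2\mu/f=(\rho r^2f\mu')'+\lambda r\rho'\mu,\qquad \rho=Z'/D^2. \tag{13}
$$

Now place the bubble at $r=a(1+\eta_\pm Y)$ as seen from either side. Continuity of the induced metric requires

$$
\phi=\kappa+\eta,\qquad \alpha=\Phi+w\eta
$$

to have no jump. The curvatures that enter (7) are

$$
\delta K^i{}_j=x\big(q+(w-1)\eta\big)Y\delta^i_j-\frac{\eta}{a\sqrt f}\nabla^i\nabla_jY,
$$

$$
\delta P^i{}_j=-\frac{\phi}{a^2}(\nabla^i\nabla_j+\sigma\delta^i_j)Y,\qquad
\delta R^{\tau i}{}_{\tau j}=\ddot\phi\,Y\delta^i_j-\frac\alpha{a^2}\nabla^i\nabla_jY .
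$$

Introduce $\chi=\lambda\mu/D$ and $\Delta=D/\sqrt f$. By (3) and (4), $[\Delta]=\nu b+\lambda j$. The first condition in (7) is $[\Delta(\phi-\chi)]=\nu b\phi$, that is,

$$
\lambda j\,\phi=[\Delta\chi]. \tag{14}
$$

The second is

$$
[\theta(\phi-\kappa)]=b\alpha+ab'\phi. \tag{15}
$$

The remaining junction conditions follow from these two, because the momentum is conserved along the bubble. Finally, (12) evaluated on either side gives

$$
\frac{a^2}\lambda\Delta\ddot\chi+\nu\theta\kappa+\Delta\alpha-w\Delta(\phi-\chi)=0. \tag{16}
$$

Adding $\nu$ times (15) to the jump of (16), we may replace (15) by

$$
a^2j\ddot\phi+\lambda j\alpha+\nu\big([\theta]-ab'\big)\phi-[w\Delta(\phi-\chi)]=0. \tag{17}
$$

This system derives from the Lagrangian $\mathcal N(\dot\mu)-\mathcal V(\mu)$, where

$$
\mathcal N(\mu)=\lambda\nu\big\langle f(a)\,\rho r^2\mu^2/f\big\rangle+\mathcal N_\Sigma,\qquad
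\mathcal V(\mu)=\lambda\nu\big\langle\rho r^2f\mu'^2-\lambda r\rho'\mu^2\big\rangle+\mathcal V_\Sigma, \tag{18}
$$

$$
\mathcal N_\Sigma=a^2\Big(j\phi^2-\frac{[\Delta\chi^2]}{\lambda}\Big),\qquad
\mathcal V_\Sigma=\nu[\theta(\phi^2-\chi^2)]-\nu ab'\phi^2-[w\Delta(\phi-\chi)^2]. \tag{19}
$$

To check this, impose (14) by adding $2\alpha([\Delta\chi]-\lambda j\phi)$ to the Lagrangian. The bulk variation gives (13) and leaves the surface term $2\nu[\theta(\kappa-\chi)\delta\chi]$. Varying $\chi_\pm$ then gives (16), and varying $\phi$ gives (17).

The conserved energy is therefore $\mathcal N(\dot\mu)+\mathcal V(\mu)$. Its term $a^2j\dot\phi^2$ matches the radial kinetic energy of Section 2.

For $j\ne0$, in the variables $v_\pm=\Delta_\pm\chi_\pm$,

$$
\frac{\lambda}{a^2}\,\mathcal N_\Sigma=\frac{(v_+-v_-)^2}{\lambda j}+\frac{v_-^2}{\Delta_-}-\frac{v_+^2}{\Delta_+}. \tag{20}
$$

This form has determinant $\nu b/(\lambda j\Delta_+\Delta_-)$, and for $j<0$ it is negative at $v_-=0$. Hence *the kinetic energy of the bubble is positive definite if and only if $j>0$ and $b>0$*.

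**The scalar dipole.** Here $\nu=0$, and (10) and (15) are absent. The residual gauge transformation $\xi^i=\xi\nabla^iY$, $\xi_{t,r}=-r^2Y\partial_{t,r}\xi$ shifts $\chi$ by $-\sigma\xi$. By (11) and (12), it can remove the bulk perturbation on each side.

The only degree of freedom left is the displacement of the bubble relative to the black hole. It is measured by $\Theta=\Delta(\phi-\chi)$, which is continuous by (14). Dividing (16) by $\Delta$ and taking the jump gives

$$
a^2j\,\ddot\Theta+(w_-\Delta_+-w_+\Delta_-)\,\Theta=0. \tag{21}
$$

## 4 Ghosts and instabilities below quintic order

Let $K\le4$ and let the bulk be healthy, so that $j<0$ and $M_->0$. Since $D'=\nu Z'>0$, the condition $D>0$ holds for all large $\ell$, and for all $\ell\ge2$ if $M_+\ge0$. Fix such a multipole.

Take $\mu=0$ initially, with $\dot\mu$ vanishing inside the bubble and concentrated in a thin layer outside. At fixed $\dot\mu_+(a)$ the bulk energy can be made arbitrarily small, while (20) is negative. The energy is quadratic, so it is unbounded below. This is the ghost.

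Since the ghost can radiate into the black hole, one expects it to grow. To prove this we use Pontryagin's theorem [19]: a self-adjoint operator in a complete inner product space with a finite, nonzero number of negative directions has an eigenvector of non-positive norm.

Our inner product is $\mathcal N$. The space is the weighted $L^2$ space of the two regions, plus the space of boundary values modulo any kernel of $\mathcal N_\Sigma$. It has one or two negative directions. Reversing their sign by an involution $J$ gives a Hilbert space.

In that Hilbert space $\mathcal V$ is densely defined, closed and bounded below. Indeed, $f\rho'/(r\rho)$ is bounded, and the squared boundary values are controlled by an arbitrarily small multiple of the gradient term plus a multiple of the $L^2$ term. So $\mathcal V$ defines a self-adjoint operator $A$, and $JA$ is self-adjoint with respect to $\mathcal N$. The theorem yields a mode $\mu\,e^{-i\omega\tau}$ of (13)–(17) with $\mathcal N(\mu)\le0$.

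If $\omega^2$ is negative or non-real, one of its square roots gives exponential growth. Square integrability makes this mode ingoing at the horizon.

Suppose instead that $\omega^2\ge0$. Near the horizon the solutions of (13) are plane waves or linear functions of the tortoise coordinate, and none is square integrable. Hence $\mu_-\equiv0$, and (14) and (16) give $\Delta_+\chi_+=\lambda j\phi$ and $\alpha=w_-\phi$. Moreover $\phi\ne0$, since otherwise (16) would force $\mu_+(a)=\mu_+'(a)=0$. Equation (17) now fixes the frequency,

$$
a^2j\,\omega^2=\lambda\big(aj'+j(w_++w_-)\big)+a^{n+2}U'', \tag{22}
$$

where we used $aj'=[\theta-wz]-ab'$ and $a^{n+2}U''=-[wm/\sqrt f]-\sigma aj'$. Growth can thus be avoided only if the exterior has a mode of non-positive norm at exactly this frequency.

To test this possibility at large $\lambda$, insert (22) in the outer equation (16). At the bubble one finds

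$$
\frac{af_+\mu_+'}{\mu_+}=\lambda\,\frac{z_+\,\Xi}{j\,\theta_+}+O(1),\qquad
\Xi\equiv aj'+j\Big(w_--\frac{\theta_+}{z_+}\Big)+z_+[w]. \tag{23}
$$

Assume $\Xi\ne0$ and normalize $\mu_+(a)=1$. In the variable $\sqrt\lambda\,(r-a)$, equation (13) tends to one with constant coefficients. By (23), $\mu_+/\sqrt\lambda$ tends to a nonzero solution of it. Since $\lambda\nu\rho$ has a positive limit, the bulk part of $\mathcal N$ grows at least as $\sqrt\lambda$, whereas $\mathcal N_\Sigma$ stays bounded. This contradicts $\mathcal N\le0$ for large $\lambda$, and completes the proof of (I).

## 5 Generalized Hawking-Page transitions without ghosts

**The theory.** Let $d\ge11$ and $L=1$. For a fixed number $\gamma$ and large $X$, consider the quintic

$$
\Upsilon(g)=(1+g)(1-u^2)+u^2(1-u)\Big\{35X^3(1-9u+12u^2)+6X^2-15\gamma X\Big\},\qquad u=-\frac g{X^2}. \tag{24}
$$

It has $c_0=c_1=1$ and the vacuum $\Lambda_+=-X^2$. For bounded $g$ it tends to $1+g$, with all derivatives, as $X\to\infty$. For $|g|\le2X^2$ we have $\Upsilon''=O(X^{-1})$ and $\Upsilon'''=O(X^{-3})$. Direct evaluation gives

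$$
\Upsilon'(-X^2)=140X+O(1),\qquad \int_0^X\Upsilon'(-x^2)\,dx=\gamma+\frac2{3X},\qquad\int_0^X\Upsilon''(-x^2)\,dx=-66+O(X^{-1}). \tag{25}
$$

We place the Einstein branch inside and the branch of $\Lambda_+$ outside. We rescale the coordinates so that $r_h=1$. The horizon radius in the usual normalization is then $\sigma^{-1/2}$, and $\sigma=0$ is the planar limit. Inside,

$$
f_-\to\sigma+r^2-(1+\sigma)r^{1-n},\qquad Z_-\to r^{n-1}.
$$

Outside we put $M_+=2XE$ with $E$ bounded. Then $g_++X^2=O(r^{-n-1})$ and $f_+\ge X^2r^2/2$. Also $Z_+/(140Xr^{n-1})\to1$ uniformly in $r\ge a$, and its first two derivatives in $\log r$ tend uniformly to zero. For large $X$ the bulk is therefore healthy, with $Z''>0$.

By (25), the derivative of $\int_0^{x_+}p\,dx$ with respect to $H$ tends to $70-66=4$, and its derivative with respect to $Ea^{-n-1}$ tends to $-1$. Writing $x=x_-$ from now on,

$$
\Pi\to\gamma+4H-x-\frac E{a^{n+1}},\qquad b\to132\,a^{n-2},\qquad j\to\Big(8-\frac1x\Big)a^{n-2},\qquad w_+\to1. \tag{26}
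$$

The convergence is uniform, with derivatives, on compact sets with $x>0$.

We shall use only these limits and bounds. They survive if the couplings $c_k$, $2\le k\le(d-1)/2$, are changed by less than $e^{-X}$. Our conclusions therefore hold on an open set of couplings for each $K\ge5$.

**The solutions.** In the limit, $a^{n+1}U=e(a)-E$, where $e=a^{n+1}(\gamma+4H-x)$ and $H=\sigma/a^2$. Thermalons are the critical points of $e$. We have $ax'=x(w_--1)$ and

$$
2x^2(w_--1)=(n+1)(1-x^2)+(n-1)H. \tag{27}
$$

It follows that

$$
2xa^{-n}e'=(n-1)H(8x-1)-(n+1)(x^2-2\gamma x+1), \tag{28}
$$

and, at a critical point,

$$
xa^{1-n}e''=x^2(w_--1)^2-(n-1)H(8x-1). \tag{29}
$$

For (II) take $\gamma=5/4$ and $0\le\sigma\le1$. By (27), $x$ increases from zero at the horizon for as long as $x<1$. The right side of (28) is negative at $x=1/8$ and non-negative at $x=1/2$, so there is a critical point with $1/8<x\le1/2$. In this range (27) gives $x(w_--1)\ge3+(n-1)H$, which makes (29) positive. The critical point is thus a non-degenerate minimum, unique in this range, and has $w_->1$.

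For (III) take $\gamma=-1$, $x=5/4$ and $(n-1)H=9(n+1)/16$. The inner mass is positive, since $M_-/a^{n+1}=1+H-x^2=9/(8(n-1))$. Equations (27)–(29) give $w_-=1$, $e'=0$ and $e''<0$.

By the implicit function theorem, both kinds of solution persist at large finite $X$, uniformly in $\sigma$. Both have $j,b,b'>0$, and (4) gives $M_+>0$. Hence $D>0$, and (8), (9) and $\mathcal N$ are positive.

The dipole (21) oscillates, because its restoring coefficient tends to $(w_--1)\Delta_++\sigma j>0$. By (5), the radial mode oscillates in case (II) and is unstable in case (III). It remains to show that $\mathcal V>0$ for all $\ell\geq2$ at once.

**High multipoles.** As $X\to\infty$ we have $\theta-(n-1)z\to0$ on both sides and $ab'-(n-2)b\to0$. Using (14), $[z]=b+j$ and $[\Delta]=\nu b+\lambda j$, the limit of (19) is

$$
\mathcal V_\Sigma=\big(\lambda+(n-1)\nu\big)j\phi^2+(w_--1)\Delta_-(\phi-\chi_-)^2-\big[(\Delta+\nu\theta)\chi^2\big]. \tag{30}
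$$

If also $\lambda\to\infty$, then

$$
\frac{\mathcal V_\Sigma}\lambda\to\frac n{a^2}\,\mathcal N_\Sigma+(w_--1)z_-(\phi-\chi_-)^2, \tag{31}
$$

which is positive definite by (20).

In the bulk, $-\rho'$ has the sign of $r^2(2\nu Z'^2-DZ'')/Z^2$. For large $X$ this approaches $(n-1)\big(n\nu-(n-2)m/Z\big)$, and $m/Z$ is uniformly bounded. So there is a $\lambda_0$, independent of $\sigma$ and of large $X$, such that $\mathcal V>0$ for $\lambda\ge\lambda_0$.

**The remaining multipoles.** For $\lambda\le\lambda_0$ we use the deformation method of Ishibashi and Kodama [20]. For any function $W(r)$,

$$
\rho r^2f\mu'^2-\lambda r\rho'\mu^2=\rho r^2f\Big(\mu'+\frac{W\mu}{\rho r^2f}\Big)^2+C\mu^2-(W\mu^2)',\qquad C=W'-\lambda r\rho'-\frac{W^2}{\rho r^2f}. \tag{32}
$$

Outside we choose

$$
W=\lambda r\rho+\frac\lambda{\nu D}\Big(1-\frac{1+a/r}X\Big).
$$

Since $(1/D)'=-\nu\rho$,

$$
W'-\lambda r\rho'\ge\frac{\lambda\rho}X+\frac{\lambda a}{\nu DXr^2},\qquad \frac{W^2}{\rho r^2f}\le\frac{2\lambda^2\rho}f+\frac{2\lambda^2}{\nu^2Z'r^2f}.
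$$

Now $f\ge X^2r^2/2$, $\lambda/\nu<2$ and $D/Z'=O(r)$. Each term of the second bound is thus $O(1/X)$ times the corresponding term of the first, and $C>0$.

Inside we adapt the deformation used in [20] for Schwarzschild black holes. Put $y=r^{1-n}$ and $\hat\nu=\nu/(1+\sigma)$, and take

$$
W=(1+\sigma)\,s\,(1-y)\,r\rho,\qquad s(s+n-1)=\frac{n\lambda}{1+\sigma},\quad s>0 .
$$

In the limit $X\to\infty$,

$$
f\ge(1+\sigma)(1-y),\qquad \frac{r\rho'}\rho=\frac{(n-2)(n+1)y-2n\hat\nu}{(n+1)y+2\hat\nu},
$$

and substitution in (32) gives

$$
C\ge\frac{2(1+\sigma)\rho\,s\,y}{(n+1)y+2\hat\nu}\left\{\frac{n^2-1}n(1-s)+\hat\nu\,(2n-2+s)+\frac{n+1}2\,sy\right\}.
$$

The braces are positive for $0\le s\le1$. They are also positive for $s>1$, because

$$
\hat\nu\ge\frac\lambda{1+\sigma}-1=\frac{(s-1)(s+n)}n,\qquad (s+n)(2n-2+s)>n^2-1 .
$$

Thus $C/\lambda$ has a positive lower bound on the compact set $1\le r\le a$, $2(n+1)\sigma/n\le\lambda\le\lambda_0$, including the corner $\sigma=\lambda=0$. It converges uniformly there, so $C>0$ also at large finite $X$.

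The total derivative in (32) contributes only at the bubble, where it adds $\lambda\nu[W\mu^2/\sqrt f]$ to $\mathcal V_\Sigma$. This term is at least

$$
\big(\nu\theta_++(1-2/X)\Delta_+\big)\chi_+^2-\frac n{n-1}\,\nu\theta_-\chi_-^2 .
$$

By (30), the sum of this bound and $\mathcal V_\Sigma$ tends to

$$
\big(\lambda+(n-1)\nu\big)j\phi^2+(w_--1)\Delta_-(\phi-\chi_-)^2+\frac{m_-}{\sqrt{f_-}}\,\chi_-^2 . \tag{33}
$$

By (14), $\phi$ and $\chi_-$ parametrize the boundary values, even as $\lambda\to0$. The form (33) is positive definite on the whole compact parameter set, since $\lambda=0$ occurs only in case (II), where $w_->1$. It therefore stays positive at large finite $X$. This proves $\mathcal V>0$ for every $\ell\ge2$.

**The transition.** The free energy of a thermalon relative to the thermal vacuum is $F=M_+-TS$, and $dM_+=T\,dS$ [3, 6]. Here $S$ is the Wald entropy of the inner black hole, $T_-$ is its Hawking temperature, and $T=T_-\sqrt{f_+(a)/f_-(a)}$. Equation (4) turns this into

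$$
\frac F{\sqrt{f_+}}=\frac{M_--T_-S}{\sqrt{f_-}}+\frac{2\sigma j}{n+1}. \tag{34}
$$

In our limit $M_--T_-S\to(\sigma-1)/n$. The stable family therefore has $F>0$ at $\sigma=1$.

Return to the normalization with a unit sphere, where this family is labelled by $r_h\ge1$. The entropy increases with $r_h$, and $M_+/S$ grows linearly at large $r_h$. Since $d(M_+/S)=-F\,dS/S^2$, this ratio initially decreases. Its minimum $T_c$ is thus attained at an interior point $r_c$, where $F=0$ and $T=T_c$.

Any member of the family with $T<T_c$ has $F>0$. For a given $T>T_c$, the function $M_+-TS$ is negative and decreasing at $r_c$, and tends to $+\infty$ with $r_h$. Its minimum beyond $r_c$ is a stable thermalon of temperature $T$ and negative free energy. This proves (II).

**The decay.** In case (III), the last term of (34) tends to $9M_-/\sqrt{f_-}$, while $M_--T_-S>-M_-/n$. Hence $F>0$, as befits a barrier.

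At larger radii the limiting inner solution has $x>1$, $0<w_-<1$ and $x^2(1-w_-)<H$. By (29), any further critical point of $e$ would be another strict maximum, which is impossible without a minimum in between. So $U<0$ beyond the thermalon, and $U\to-2$ at infinity.

By (26), $\Pi$ increases without bound with $H$. Equation (2) therefore has a solution with $\dot a^2>0$ at every larger radius, and $H$ tends to a positive constant. These properties persist at large finite $X$, because the convergence is uniform in $1/a$ and the maximum is non-degenerate. Finally,

$$
\frac{dt_+}{da}=\frac{\sqrt{f_++\dot a^2}}{f_+\dot a}=O(a^{-2}),
$$

so the bubble reaches the boundary in finite time. This proves (III).

## 6 Discussion

Removing the ghosts from the two branches does not remove them from the bubble. The LGB transition of [6, 7] cannot be cured with cubic or quartic terms, and radial stability at those orders is no evidence of stability. Nesting several bubbles does not help, since the argument of Section 2 applies to the innermost one.

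From quintic order on, both parts of the picture proposed in [7] can be realized without ghosts: an equilibrium phase at high temperature, and a decay towards the Einstein branch. In our examples they occur at different couplings.

For planar bubbles only the first is possible. At $\sigma=0$ the quantity $m/\sqrt f>0$ is continuous, so $a^{n+2}U''=-(m/\sqrt f)[w]$, with $w-1=(m/\sqrt f)/(zf)$. In the absence of ghosts $[z]=j+b>0$ and $[f]>0$, so $[w]<0$. Every ghost-free planar thermalon is therefore radially stable.

Our analysis is linear and does not cover hyperbolic horizons. When $\Xi=0$ we have established the ghost but not exponential growth. As in [6, 7], the free energy is compared with that of the thermal vacuum, and we have not classified all other saddles. Nor does stability imply causality, which constrains these theories separately [21]: for $w_->1$, (31) indicates that one bubble mode is superluminal. It would be interesting to know whether a stable thermalon phase can also respect causality on the boundary.
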